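\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\vf}{\varphi}
\newcommand{\PD}{\partial}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\tn}{T\mathbb{S}^{n-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Optimal range conditions for integral moment transforms]{Optimal range conditions and kernel description for integral moment transforms over $m$-tensor fields in $\Rb^n$}
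\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\ge3$, the range of the first $(k+1)$ integral moment transforms of Schwartz symmetric $m$-tensor fields in $\Rn$ is known to be described by parity conditions and a system of John equations of order $2m+2$. We prove that any one nontrivial equation of this system implies all the others and the parity conditions. For $k\le m$, we also describe the range by $k+1$ scalar equations of order $2m+2-k$ on the space of lines, and we show that neither the number nor the order can be lowered. In the plane we describe the range by explicit moment conditions. Finally, we remove the dimensional restriction from the generalized solenoidal-potential decomposition and from the description of the kernel, and we obtain the sharp decay of the solenoidal part.
\end{abstract}
\maketitle

\section{Introduction}

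Let $n\ge2$, and let $\Sc(S^m)$ be the space of complex symmetric $m$-tensor fields on $\Rn$ with Schwartz components. Oriented lines $\{x+t\xi\mid t\in\Rb\}$ are identified with the points of
\[
\tn=\{(x,\xi)\in\Rn\times\Rn\mid |\xi|=1,\ \ip{x}{\xi}=0\}.
\]
The integral moment transforms of $f\in\Sc(S^m)$ are the functions
\[
I^\ell f(x,\xi)=\int_{\Rb}t^\ell\ip{f(x+t\xi)}{\xi^m}\,dt,\qquad (x,\xi)\in\tn,\quad \ell=0,1,\dots.
\]
This article is concerned with the operator
\[
\Ic^k=(I^0,\dots,I^k):\Sc(S^m)\longrightarrow(\Sc(\tn))^{k+1}.
\]
For $k=0$ it is the longitudinal ray transform of tensor tomography. The higher moments go back to Sharafutdinov \cite{Sh86}, who proved that $\Ic^m$ is injective. An inversion algorithm and stability estimates for $\Ic^m$ are given in \cite{KMSS1}.

In dimensions $n\ge3$, descriptions of the range are built from the John operators
\[
J_{ij}=\frac{\PD^2}{\PD x_i\PD\xi_j}-\frac{\PD^2}{\PD x_j\PD\xi_i},\qquad 1\le i,j\le n.
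\]
They consist of parity conditions and of all the equations
\begin{equation}\label{eq:system}
J_{i_1j_1}\cdots J_{i_{m+1}j_{m+1}}\psi^k=0,\qquad 1\le i_1,j_1,\dots,i_{m+1},j_{m+1}\le n,
\end{equation}
where $\psi^k$ is the extension of the data defined in \eqref{eq:psi}. This is due to John \cite{John} and Helgason \cite{He} for functions, to Sharafutdinov \cite{Sh} for $k=0$, to Krishnan, Manna, Sahoo and Sharafutdinov \cite{KMSS2} for $k=m$, and to Mishra and Sahoo \cite{MS1} for $0<k<m$. For $k=0$ smaller systems are known. Nadirashvili, Sharafutdinov and Vl\u{a}du\c{t} \cite{NSV} reduced \eqref{eq:system} to one equation when $n=3$. Denisiuk \cite{De} reduced it to $\binom{n+m-2}{m+1}$ equations of order $2m+2$ in $\Rn$. For functions, Gonzalez \cite{Go1} found a single invariant equation, of order four instead of two. In the plane, moment conditions take the place of \eqref{eq:system}; see \cite{Pa} for $k=0$ and \cite{KMSS2} for $k=m$. The range of $I^0$ on Sobolev spaces is treated in \cite{KS,AKS}.

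Our main goal is to determine how much of \eqref{eq:system} is needed. Theorem \ref{th:one} shows that any one of its nontrivial equations, for instance
\[
J_{12}^{\,m+1}\psi^k=0,
\]
characterizes the range for all $n\ge3$, $m\ge0$ and $k\ge0$, without parity conditions. For $1\le k\le m$ the order can be lowered too. Theorem \ref{th:reduced} describes the range by $k+1$ scalar equations of order $2m+2-k$ on $\tn$, and it decides which families of such reduced equations suffice. Theorem \ref{th:optimal} shows that this system is optimal in both respects: no nontrivial linear differential equation of lower order holds on the range, even locally, and no system of $k$ scalar equations on $\tn$ characterizes it. The case $n=2$ is settled for all $0\le k\le m$ in Theorem \ref{th:plane}.

We also complete the other two results of \cite{MS1}. There a field is decomposed as $f=g+\D^kv$ with $\delta^kg=0$ and $g=O(|x|^{1-n})$, provided that $k\le n-1$. Kykk\"anen, Mishra and Sahoo \cite{KMS} recently showed that for $n=m=k=2$ a decomposition with decaying $v$ exists exactly when $f$ has mean zero. Theorem \ref{th:decomposition} gives the decomposition for all $n$, $m$ and $k$, with the sharp rate $g=O(|x|^{-n})$ and with a necessary and sufficient condition for $v$ to decay. The kernel of $\Ic^k$ on $\Sc(S^m)$ is described in \cite{MS2} by the generalized Saint Venant operator, while its description by potentials in \cite{MS1,MS2} again restricts the dimension. Theorem \ref{th:kernel} removes the restriction and provides a Schwartz potential. A support theorem then carries our range theorems over to fields supported in a given convex body.

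Section \ref{sec:notation} fixes the notation and expresses the moments on the Fourier side. The decomposition is proved in Section \ref{sec:decomposition}, and the kernel and support theorems in Section \ref{sec:kernel}. Section \ref{sec:range} contains the range theorems, whose proofs do not use Sections \ref{sec:decomposition} and \ref{sec:kernel}.

\section{Definitions and notation}\label{sec:notation}

\subsection{Some differential operators}
We identify a symmetric $m$-tensor field with the function $f(x,\xi)=\ip{f(x)}{\xi^m}$, which is a homogeneous polynomial in $\xi$. Fields of negative rank are zero by convention. The symmetrized derivative and the divergence are
\[
\D=\ip{\xi}{\PD_x},\qquad (\delta f)_{i_1\dots i_{m-1}}=\sum_j\PD_{x_j}f_{i_1\dots i_{m-1}j}.
\]
For $y\in\Rn$, let $i_y$ be multiplication by $\ip{y}{\xi}$. Its adjoint $j_y$ is contraction with $y$. The Fourier transform $\widehat h(y)=\int e^{-\I\ip{x}{y}}h(x)\,dx$ always acts in $x$. Thus $\widehat{\D f}=\I\,i_y\widehat f$ and $\widehat{\delta f}=\I\,j_y\widehat f$.

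It is useful to allow non-polynomial dependence on $\xi$. For $m\in\mathbb Z$, let $\Hc_m$ be the space of functions $H\in C^\infty(\Rn\times(\Rn\setminus\{0\}))$ that are positively homogeneous of degree $m$ in $\xi$ and decrease rapidly in $x$ with all derivatives, uniformly for $|\xi|=1$. This space contains $\Sc(S^m)$, and the Fourier transform maps it onto itself. The operators $\D$ and $J_{ij}$ map it to $\Hc_{m+1}$ and $\Hc_{m-1}$ respectively.

\subsection{Some properties of moment ray transforms}
For $H\in\Hc_m$ put
\[
J^\ell H(x,\xi)=\int_\Rb t^\ell H(x+t\xi,\xi)\,dt,\qquad x\in\Rn,\ \xi\ne0.
\]
Let $I^\ell H\in\Sc(\tn)$ be the restriction of $J^\ell H$, and let $\Ic^kH=(I^0H,\dots,I^kH)$. The phrase \emph{range of $\Ic^k$} will always mean $\Ic^k(\Sc(S^m))$.

Let $\vf=(\vf^0,\dots,\vf^k)\in(\Sc(\tn))^{k+1}$. For $\ell\le k$ and multi-indices $|\alpha|\le k$ define
\begin{align}
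\psi^\ell(x,\xi)&=|\xi|^{m-2\ell-1}\sum_{r=0}^\ell(-1)^{\ell-r}\binom{\ell}{r}|\xi|^r\ip{\xi}{x}^{\ell-r}\,
\vf^r\Big(x-\frac{\ip{x}{\xi}}{|\xi|^2}\xi,\frac{\xi}{|\xi|}\Big),\label{eq:psi}\\
\Psi_\alpha&=\sum_{\beta\le\alpha}(-1)^{|\beta|}\binom{\alpha}{\beta}\PD_x^\beta\PD_\xi^{\alpha-\beta}\psi^{|\beta|}.\label{eq:Psi}
\end{align}
Up to the normalization of $\Psi_\alpha$, these are the functions used in \cite{KMSS1,KMSS2,MS1}.

\begin{lemma}\label{lem:lift}
Every $\vf\in(\Sc(\tn))^{k+1}$ equals $\Ic^kH$ for some $H\in\Hc_m$. For any such $H$,
\begin{equation}\label{eq:lift}
\psi^\ell=J^\ell H,\qquad \Psi_\alpha=J^0(\PD_\xi^\alpha H).
\end{equation}
Moreover, for all $H\in\Hc_m$ and $\ell\ge0$,
\begin{equation}\label{eq:commute}
J^\ell(\D H)=\D J^\ell H=-\ell J^{\ell-1}H,\qquad J_{ij}J^\ell H=J^\ell(J_{ij}H).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\rho_0,\dots,\rho_k\in C_c^\infty(\Rb)$ with $\int t^r\rho_\ell\,dt=\delta_{r\ell}$ for $r,\ell\le k$. For $|\xi|=1$ set
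\[
H(x,\xi)=\sum_{\ell=0}^k\vf^\ell(x-\ip{x}{\xi}\xi,\xi)\,\rho_\ell(\ip{x}{\xi}),
\]
and extend by homogeneity. Then $\Ic^kH=\vf$. The substitution $t=(\tau|\xi|-\ip{x}{\xi})/|\xi|^2$ gives $J^\ell H=\psi^\ell$. Integrating
\[
(\PD_\xi^\alpha H)(x+t\xi,\xi)=(\PD_\xi-t\PD_x)^\alpha\big[H(x+t\xi,\xi)\big]
\]
in $t$ gives the formula for $\Psi_\alpha$. The operator $J_{ij}$ is unchanged when $\PD_\xi$ is replaced by $\PD_\xi-t\PD_x$, so it commutes with the substitution $x\mapsto x+t\xi$, and hence with $J^\ell$. The identity involving $\D$ is an integration by parts in $t$.
\end{proof}

Now fix $y$ with $y_n\ne0$. In the $\xi$-space we use the linear coordinates
\[
\zeta=(\xi_1,\dots,\xi_{n-1}),\qquad s=\ip{y}{\xi},
\]
in which
\begin{equation}\label{eq:chain}
\PD_\xi=(\PD_\zeta,0)+y\,\PD_s.
\end{equation}
For $H\in\Hc_m$ define
\[
u_\ell[H](y,\zeta)=\PD_s^\ell\widehat H\big|_{s=0},\qquad y_n\ne0,\quad \zeta\in\Rb^{n-1}\setminus\{0\}.
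\]
This function is smooth, and positively homogeneous of degree $m-\ell$ in $\zeta$. With the convention $\PD_{\zeta_n}=0$, we have
\begin{equation}\label{eq:u}
u_\ell[\D H]=\I\ell\,u_{\ell-1}[H],\qquad u_\ell[J_{ij}H]=\I(y_i\PD_{\zeta_j}-y_j\PD_{\zeta_i})\,u_\ell[H].
\end{equation}

\begin{lemma}\label{lem:division}
For $H\in\Hc_m$ and $k\ge0$ the following are equivalent:
\begin{enumerate}
\item $\Ic^kH=0$;
\item $J^kH=0$;
\item $H=\D^{k+1}G$ for some $G\in\Hc_{m-k-1}$;
\item $u_0[H]=\dots=u_k[H]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:lift} and \eqref{eq:commute}, (1) and (2) are equivalent. By \eqref{eq:commute} and \eqref{eq:u}, (3) implies (1) and (4).

For $(y,\xi)\in\tn$ we have $\widehat H(y,\xi)=\int_{\xi^\perp}e^{-\I\ip{x}{y}}I^0H(x,\xi)\,dx$, and the points with $y_n\neq0$ are dense in $\tn$. Hence each of (1) and (4) implies $I^0H=0$. We may then put
\[
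G(x,\xi)=\int_{-\infty}^0H(x+t\xi,\xi)\,dt=-\int_0^\infty H(x+t\xi,\xi)\,dt.
\]
To estimate a derivative of $G$ at a point with $|\xi|=1$, use the first integral if $\ip{x}{\xi}\le0$ and the second otherwise. In both cases $|x+t\xi|^2\ge|x|^2+t^2$, so the derivative decreases rapidly. Thus $G\in\Hc_{m-1}$ and $\D G=H$. If $k\ge1$, then by \eqref{eq:commute} or \eqref{eq:u} the function $G$ satisfies (1) or (4) with $k-1$ in place of $k$. Induction gives (3).
\end{proof}

\section{Decomposition results}\label{sec:decomposition}

Following \cite{MS1}, we call $g$ \emph{$k$-solenoidal} if $\delta^kg=0$, and we call $\D^kv$ \emph{$k$-potential}. As in \cite[Section 2.6]{Sh} and \cite{MS1}, the decomposition is carried out at each nonzero frequency. The singularity at the origin is handled by the following standard estimate.

Let $\Ac^\mu$ be the class of tensor valued $a\in C^\infty(\Rn\setminus\{0\})$ such that $|\PD^\beta a(y)|\le C_{\beta,N}|y|^{\mu-|\beta|}(1+|y|)^{-N}$ for all $\beta$ and $N$.

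\begin{lemma}\label{lem:symbol}
If $a\in\Ac^\mu$ and $\mu>-n$, then the inverse Fourier transform $\check a$ is smooth and $|\PD^\alpha\check a(x)|\le C_\alpha(1+|x|)^{-n-\mu-|\alpha|}$.
\end{lemma}

\begin{proof}
Since $y^\alpha a\in\Ac^{\mu+|\alpha|}\subset L^1$, it is enough to consider $\alpha=0$ and $|x|\ge1$. Let $\chi\in C_c^\infty(\{|y|<2\})$ equal $1$ on the unit ball. The part $\chi(|x|y)a(y)$ has $L^1$ norm $O(|x|^{-n-\mu})$. In the remaining part we integrate by parts $N>n+\mu$ times. This gives the bound $C|x|^{-N}\int_{|y|\ge1/|x|}|y|^{\mu-N}dy=C'|x|^{-n-\mu}$.
\end{proof}

\begin{theorem}\label{th:decomposition}
Let $n\ge2$, $1\le k\le m$ and $f\in\Sc(S^m)$. There are smooth symmetric fields $g$ and $v$, of ranks $m$ and $m-k$, such that
\begin{equation}\label{eq:decomposition}
f=g+\D^kv,\qquad\delta^kg=0,
\end{equation}
and, for all $\alpha$,
\begin{align*}
|\PD^\alpha g(x)|&\le C_\alpha(1+|x|)^{-n-|\alpha|},\\
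|\PD^\alpha v(x)|&\le C_\alpha(1+|x|)^{k-n-|\alpha|}\cdot
\begin{cases}1,&|\alpha|>k-n,\\ \log(2+|x|),&|\alpha|\le k-n.\end{cases}
\end{align*}
Moreover, the following statements hold.
\begin{enumerate}
\item Among smooth solutions of \eqref{eq:decomposition} with $g\to0$ at infinity and $v$ polynomially bounded, $g$ is unique, and $v$ is unique up to a polynomial field annihilated by $\D^k$.
\item One can choose $v$ tending to $0$ at infinity if and only if
\begin{equation}\label{eq:moments}
\int_{\Rn}x^\gamma\,\delta^kf(x)\,dx=0\qquad\text{for all }|\gamma|\le2k-n.
\end{equation}
\item If $\int f\,dx\ne0$, then $g\notin L^1(\Rn)$. In particular, the exponent $-n$ is sharp.
\end{enumerate}
\end{theorem}

We call $g$ the $k$-solenoidal part of $f$. Condition \eqref{eq:moments} holds automatically for $k<n$, which is the case treated in \cite{MS1}. For $k=n$ it says that $\int f\,dx=0$, in agreement with \cite{KMS}.

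\begin{proof}
\textbf{Existence.} For $y\neq0$ the map $i_y^k$ is injective. Hence $B(y)=j_y^ki_y^k$ is invertible on symmetric $(m-k)$-tensors, and it is homogeneous of degree $2k$. Put
\[
a=\I^{-k}B(y)^{-1}j_y^k\widehat f\in\Ac^{-k},\qquad \widehat g=\widehat f-\I^k\,i_y^ka\in\Ac^0.
\]
Then $j_y^k\widehat g=0$, so $\delta^kg=0$, and Lemma \ref{lem:symbol} gives the estimates for $g$. Define
\[
v(x)=(2\pi)^{-n}\int_{\Rn}\Big(e^{\I\ip{x}{y}}-\sum_{0\le j\le k-n}\frac{(\I\ip{x}{y})^j}{j!}\Big)a(y)\,dy,
\]
where the sum is empty if $k<n$. Near $y=0$ the integrand and all its $x$-derivatives are $O(|y|^{1-n})$, locally uniformly in $x$. So $v$ is smooth, and for $|\alpha|>k-n$ the derivative $\PD^\alpha v$ is the inverse Fourier transform of $(\I y)^\alpha a\in\Ac^{|\alpha|-k}$. This proves $\D^kv=f-g$ and the estimates for $|\alpha|>k-n$. If $k\ge n$, the derivatives of order $k-n+1$ are $O((1+|x|)^{-1})$, and the remaining estimates follow by integration along rays from the origin.

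\textbf{Uniqueness.} The difference $(g',v')$ of two solutions satisfies $\delta^k\D^kv'=0$, that is, $B(y)\widehat{v'}=0$. So $\widehat{v'}$ is supported at the origin and $v'$ is a polynomial. Then $g'=-\D^kv'$ is a polynomial tending to $0$, and it vanishes.

\textbf{Decay of the potential.} We may assume $k\ge n$. If \eqref{eq:moments} holds, the Schwartz function $j_y^k\widehat f$ lies in $\Ac^{2k-n+1}$, so $a\in\Ac^{1-n}$. We can then take $\check a$ in place of $v$, and $\check a=O(|x|^{-1})$.

Conversely, suppose that \eqref{eq:decomposition} holds with $v\to0$. Multiply $\delta^kf=\delta^k\D^kv$ by $x^\gamma\chi(x/R)$, with $\chi$ as in Lemma \ref{lem:symbol}, and integrate by parts $2k$ times:
\[
\Big|\int x^\gamma\chi(x/R)\,\delta^kf\,dx\Big|\le CR^{|\gamma|-2k}\int_{|x|\le2R}|v|\,dx=o(R^{|\gamma|-2k+n}).
\]
Letting $R\to\infty$ gives \eqref{eq:moments}.

\textbf{Sharpness.} We have $\widehat g(y)=\Pi(y/|y|)\widehat f(y)$, where $\Pi(\omega)$ is the projection onto $\ker j_\omega^k$ along the image of $i_\omega^k$. If $g\in L^1$, then $\widehat g$ is continuous, so $\widehat g(0)=\Pi(\omega)\widehat f(0)$ for every unit vector $\omega$. Thus $j_\omega^k\widehat g(0)=0$ for all $\omega$, which forces $\widehat g(0)=0$. The polynomial $\widehat f(0,\xi)$ is then divisible by every $\ip{\omega}{\xi}$, so it is zero.
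\end{proof}

\section{Kernel description and injectivity result for the operator $\Ic^k$}\label{sec:kernel}

The next theorem is the Schwartz analogue of the kernel description for compactly supported fields in \cite[Section 2.17]{Sh}.

\begin{theorem}[Kernel of $\Ic^k$]\label{th:kernel}
Let $n\ge2$, $0\le k<m$ and $f\in\Sc(S^m)$. The following are equivalent:
\begin{enumerate}
\item $\Ic^kf=0$;
\item $f=\D^{k+1}v$ for some $v\in\Sc(S^{m-k-1})$;
\item the $(k+1)$-solenoidal part of $f$ is zero.
\end{enumerate}
In particular, $\Ic^kf$ and the $(k+1)$-solenoidal part of $f$ determine each other.
\end{theorem}

\begin{proof}
Assume (1). By Lemma \ref{lem:division}, $f=\D^{k+1}G$ with $G\in\Hc_{m-k-1}$, and for $y_n\ne0$ the polynomial $\widehat f(y,\cdot)=\sum_\ell u_\ell[f]s^\ell/\ell!$ is divisible by $s^{k+1}$. Since $\widehat f=(\I s)^{k+1}\widehat G$, the function $\widehat G(y,\cdot)$ is a homogeneous polynomial. Hence
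\[
\widehat G(y,\xi)=\sum_{|\alpha|=m-k-1}\PD_\xi^\alpha\widehat G(y,e_1)\,\xi^\alpha/\alpha!.
\]
By continuity this holds for all $y$. The coefficients are Schwartz functions, so (2) holds with $v=G$.

The uniqueness in Theorem \ref{th:decomposition} shows that (2) implies (3). If (3) holds, the construction in that theorem shows that $\widehat f(y,\cdot)$ is divisible by $\ip{y}{\xi}^{k+1}$ for $y\ne0$. Lemma \ref{lem:division} then gives (1).
\end{proof}

Support theorems for tensor fields on compact simple analytic manifolds are proved in \cite{KrSt} for $I^0$ and in \cite{AM} for $\Ic^m$. We need a version for Schwartz fields. We deduce it from Helgason's theorem \cite[Chapter I]{He} that a Schwartz function vanishes outside a compact convex set if it integrates to zero over all hyperplanes missing that set. The device of contracting a John operator with $\xi$ also appears in \cite{MS2}.

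\begin{theorem}[Support theorem]\label{th:support}
Let $n\ge2$, $k\ge0$, and let $K\subset\Rn$ be compact and convex with nonempty interior. If $f\in\Sc(S^m)$ and $\Ic^kf$ vanishes on all lines missing $K$, then $f=f_0+\D^{k+1}v$, where $v\in\Sc(S^{m-k-1})$ and $f_0$ is supported in $K$.
\end{theorem}

\begin{proof}
It suffices to treat $k=0$. Indeed, if $f=f_0+\D v$ with $f_0$ supported in $K$, then $\Ic^{k-1}v$ vanishes on lines missing $K$ by \eqref{eq:commute}, and we use induction on $k$.

Let $\Omega$ be the open set of $(x,\xi)$, $\xi\ne0$, for which the ray $\{x+t\xi\mid t\ge0\}$ misses $K$. The function
\[
G(x,\xi)=-\int_0^\infty f(x+t\xi,\xi)\,dt
\]
is smooth for $\xi\ne0$, is positively homogeneous of degree $m-1$, and satisfies $\D G=f$. We claim that $\PD_\xi^\beta G=0$ on $\Omega$ for $|\beta|=m$.

For $m=0$, both the claim and the theorem follow from Helgason's theorem, because a hyperplane is a union of parallel lines. Let $m\ge1$. The field $J_{ij}f$ has rank $m-1$ and satisfies the hypothesis by \eqref{eq:commute}, and the function associated with it is $J_{ij}G$. By induction on $m$, we have $J_{ij}\PD_\xi^\alpha G=0$ on $\Omega$ for $|\alpha|=m-1$. Now
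\[
\sum_i\xi_iJ_{ij}=\D\,\PD_{\xi_j}-\PD_{x_j}\ip{\xi}{\PD_\xi},
\]
and $\PD_\xi^\alpha G$ has degree $0$. So $\PD_{\xi_j}\PD_\xi^\alpha G$ is constant along every ray missing $K$. It tends to $0$ along the ray, and the claim follows.

Fix an interior point $o$ of $K$. For $x\notin K$, the fibre $\Omega_x$ is the complement of the pointed convex cone generated by $K-x$. It is star-shaped about $x-o$, hence connected. On $\Omega_x$ the function $G(x,\cdot)$ therefore equals a homogeneous polynomial $v(x,\cdot)$, with coefficients $\PD_\xi^\alpha G(x,\xi)/\alpha!$, where $|\alpha|=m-1$ and $\xi\in\Omega_x$ is arbitrary.

Let $x_0\ne o$ and $\xi_0=x_0-o$. If $x\notin K$ is close to $x_0$, then $x-\xi_0\in K$, so $\xi_0\in\Omega_x$ by convexity. Taking $\xi=\xi_0/|\xi_0|$ in the formula for the coefficients shows that $v$ is smooth outside $K$, decreases rapidly with all derivatives, and extends smoothly to a neighbourhood of each point of $\PD K$. A partition of unity gives an extension $v\in\Sc(S^{m-1})$. Outside $K$ we have $\D v=f$, since these polynomials in $\xi$ agree on $\Omega_x$.
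\end{proof}

\section{Range characterization}\label{sec:range}

Throughout this section $\vf=(\vf^0,\dots,\vf^k)\in(\Sc(\tn))^{k+1}$, and $\psi^\ell$ and $\Psi_\alpha$ are given by \eqref{eq:psi} and \eqref{eq:Psi}. Every element of the range satisfies the parity conditions
\begin{equation}\label{eq:parity}
\vf^\ell(x,-\xi)=(-1)^{m-\ell}\vf^\ell(x,\xi),\qquad0\le\ell\le k.
\end{equation}
They are not assumed in Theorems \ref{th:one} and \ref{th:reduced}.

\begin{theorem}[One John equation suffices]\label{th:one}
Let $n\ge3$ and $m,k\ge0$. Fix one choice of indices with $i_1\ne j_1,\dots,i_{m+1}\ne j_{m+1}$. Then $\vf$ is in the range of $\Ic^k$ if and only if
\begin{equation}\label{eq:one}
J_{i_1j_1}\cdots J_{i_{m+1}j_{m+1}}\psi^k=0\quad\text{on }\Rn\times(\Rn\setminus\{0\}).
\end{equation}
\end{theorem}

Along each line, the left side of \eqref{eq:one} is a polynomial of degree at most $k$. So \eqref{eq:one} amounts to $k+1$ scalar equations on $\tn$. We now introduce equations of lower order.

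\begin{definition}
Let $0\le k\le m$. A \emph{reduced John equation} is an equation
\[
E\vf:=\Big(\sum_{|\alpha|=k}p_\alpha(J)\Psi_\alpha\Big)\Big|_{\tn}=0,
\]
where the $p_\alpha(J)$ are complex homogeneous polynomials of degree $m+1-k$ in the operators $J_{ij}$. Its \emph{symbol} is
\[
\sigma_E(y,\eta)=\sum_{|\alpha|=k}p_\alpha(y\wedge\eta)\,\eta^\alpha,\qquad(y\wedge\eta)_{ij}=y_i\eta_j-y_j\eta_i.
\]
The polynomial $\tau\mapsto\sigma_E(y,\eta+\tau y)$ has degree at most $k$. A family $\Ec$ of reduced John equations has \emph{full rank} if, for some $y,\eta\in\Rn$, these polynomials with $E\in\Ec$ span a space of dimension $k+1$.
\end{definition}

By the chain rule, each $E$ is a linear differential operator on $\tn$ with smooth coefficients, of order at most $2(m+1-k)+k=2m+2-k$.

\begin{theorem}[Reduced equations]\label{th:reduced}
Let $n\ge3$ and $0\le k\le m$. The solutions in $(\Sc(\tn))^{k+1}$ of a family of reduced John equations form exactly the range of $\Ic^k$ if and only if the family has full rank. In particular, $\vf$ is in the range if and only if
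\begin{equation}\label{eq:reduced}
J_{12}^{\,m+1-k}\,\Psi_{(j,k-j,0,\dots,0)}=0\quad\text{on }\tn,\qquad j=0,1,\dots,k.
\end{equation}
\end{theorem}

\begin{theorem}[Optimality]\label{th:optimal}
Let $n\ge3$ and $0\le k\le m$.
\begin{enumerate}
\item Let $P_0,\dots,P_k$ be linear differential operators of order less than $2m+2-k$ on an open set $U\subset\tn$. If $\sum_\ell P_\ell I^\ell f=0$ on $U$ for every compactly supported $f\in\Sc(S^m)$, then $P_0=\dots=P_k=0$.
\item Suppose that the range of $\Ic^k$ is the space of Schwartz solutions of $r$ scalar linear differential equations on $\tn$, with smooth coefficients and of any orders. Then $r\ge k+1$.
\end{enumerate}
\end{theorem}

For $n=2$ write $\nu=(-\xi_2,\xi_1)$, and let $\Tc_N$ be the space of restrictions to $\Sb^1$ of homogeneous polynomials of degree $N$.

\begin{theorem}[The plane]\label{th:plane}
Let $n=2$ and $0\le k\le m$. Then $\vf$ is in the range of $\Ic^k$ if and only if \eqref{eq:parity} holds and
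\begin{equation}\label{eq:plane}
\int_\Rb p^r\,\Psi_{(j,k-j)}(p\nu,\xi)\,dp\in\Tc_{m-k+r}\qquad\text{for }0\le j\le k,\quad r=0,1,\dots.
\end{equation}
\end{theorem}

The only earlier range theorems that we use are the following two, which concern $I^0$.

\begin{theorem}\label{th:known}
Let $m\ge0$, and let $\vf^0\in\Sc(\tn)$ satisfy $\vf^0(x,-\xi)=(-1)^m\vf^0(x,\xi)$. Then $\vf^0\in I^0(\Sc(S^m))$ in each of the following cases.
\begin{enumerate}
\item \textup{(Sharafutdinov \cite[Theorem 2.10.1]{Sh})} $n\ge3$, and $\psi^0$ satisfies all the equations \eqref{eq:system} with $k=0$.
\item \textup{(Pantjukhina \cite{Pa}; see \cite[Theorem 1.2]{KMSS2})} $n=2$, and $\int p^r\vf^0(p\nu,\xi)\,dp\in\Tc_{m+r}$ for all integers $r\ge0$.
\end{enumerate}
\end{theorem}

In \cite{KMSS2} the integral in (2) is required to have the form $\ip{P(\nu)}{\xi^m}$, where $P$ is a tensor valued homogeneous polynomial of degree $r$. These expressions are exactly the elements of $\Tc_{m+r}$.

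\subsection{Required lemmas}
It is classical that the John operators become derivatives along $y^\perp$ on the Fourier side; compare \cite{He,Go2,Sh}. Our starting point is that a homogeneous function which is smooth on the whole sphere needs very few such equations in order to be a polynomial.

\begin{lemma}\label{lem:homogeneous}
Let $d\ge2$. All functions below are smooth on $\Rb^d\setminus\{0\}$ and positively homogeneous of integer degree, and all equations are assumed on $\Rb^d\setminus\{0\}$.
\begin{enumerate}
\item If $\ip{b_1}{\PD}\cdots\ip{b_N}{\PD}u=0$ for some nonzero $b_1,\dots,b_N\in\Rb^d$, then $u$ is a polynomial.
\item Let $u_0,\dots,u_k$ have degrees $\lambda_0,\dots,\lambda_k\ge0$, and let $\mu\ge-1$. Let $(a_{j\ell})_{j,\ell=0}^k$ be a matrix of complex polynomials with $\det(a_{j\ell})\not\equiv0$, where $a_{j\ell}$ is homogeneous of degree $\lambda_\ell-\mu$. If $\sum_\ell a_{j\ell}(\PD)u_\ell=0$ for all $j$, then all $u_\ell$ are polynomials.
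\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction on $N$ and a linear change of variables, it is enough to show that $u$ is a polynomial whenever $\PD_1u$ is. After subtracting a homogeneous polynomial we may assume $\PD_1u=0$. Then $u(\zeta_1,\zeta')=u(1,\zeta')$ for $\zeta'\ne0$, and by continuity for all $\zeta\neq0$. The right side is smooth on all of $\Rb^d$. A homogeneous function that is smooth at the origin is a polynomial, because its derivatives of high order have negative degree and are bounded near the origin.

(2) Each $u_\ell$ is locally bounded, so it defines a homogeneous tempered distribution on $\Rb^d$. The distribution $\sum_\ell a_{j\ell}(\PD)u_\ell$ is supported at the origin and is homogeneous of degree $\mu>-d$. The delta function and its derivatives have degrees at most $-d$, so this distribution is zero. Hence $\sum_\ell a_{j\ell}(\I\theta)\widetilde u_\ell(\theta)=0$, where $\widetilde u_\ell$ is the Fourier transform on $\Rb^d$. The Fourier transform of a homogeneous distribution that is smooth off the origin is again smooth off the origin \cite[Theorem 7.1.18]{Ho}. The determinant is nonzero on a dense set, so every $\widetilde u_\ell$ is supported at the origin.
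\end{proof}

The next lemma follows the scheme of \cite{MS1}, in which a preimage of the form $\sum_\ell\D^\ell f_\ell$ is built one term at a time.

\begin{lemma}\label{lem:criterion}
Let $n\ge3$, $m\in\mathbb Z$, $k\ge0$ and $H\in\Hc_m$. If $\Ic^kH$ is in the range of $\Ic^k$, then $u_0[H],\dots,u_k[H]$ are polynomials in $\zeta$ for every $y$ with $y_n\ne0$. Conversely, if they are polynomials in $\zeta$ for a dense set of $y$, then $\Ic^kH$ is in the range.
\end{lemma}

\begin{proof}
If $\Ic^kH=\Ic^kf$ with $f\in\Sc(S^m)$, then $u_\ell[H]=u_\ell[f]$ for $\ell\le k$ by Lemma \ref{lem:division}. This proves the first statement.

For the converse, we first find $f_0\in\Sc(S^m)$ with $I^0f_0=I^0H$. If $m<0$, then $u_0[H]=0$ and we take $f_0=0$. Let $m\ge0$. Let $L$ be any product of $m+1$ John operators, and put $H^-(x,\xi)=H(x,-\xi)-(-1)^mH(x,\xi)$. For a dense set of $y$, the function $u_0[H]$ is a homogeneous polynomial of degree $m$. By \eqref{eq:u} and continuity, $u_0[LH]=0$ and $u_0[H^-]=0$. Lemma \ref{lem:division} and \eqref{eq:commute} give
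\[
LJ^0H=0,\qquad I^0H(x,-\xi)=(-1)^mI^0H(x,\xi).
\]
So $f_0$ exists by Theorem \ref{th:known}(1). This settles the case $k=0$.

If $k\ge1$, write $H-f_0=\D G$ with $G\in\Hc_{m-1}$, using Lemma \ref{lem:division}. By \eqref{eq:u},
\[
\I\ell\,u_{\ell-1}[G]=u_\ell[H]-u_\ell[f_0].
\]
Thus $G$ satisfies the hypothesis with $(m-1,k-1)$ in place of $(m,k)$. By induction on $k$, we have $\Ic^{k-1}G=\Ic^{k-1}f'$ for some $f'\in\Sc(S^{m-1})$. Then $\Ic^kH=\Ic^k(f_0+\D f')$ by \eqref{eq:commute}.
\end{proof}

\subsection{Proof of Theorem \ref{th:one}}
Let $L$ be the operator in \eqref{eq:one}. By Lemma \ref{lem:lift}, we can write $\vf=\Ic^kH$ with $H\in\Hc_m$, and then $L\psi^k=J^k(LH)$.

\textbf{Necessity.} If $\vf$ is in the range, we may take $H\in\Sc(S^m)$. Every term of $L$ contains $m+1$ derivatives in $\xi$, so $LH=0$.

\textbf{Sufficiency.} If $J^k(LH)=0$, then Lemma \ref{lem:division} and \eqref{eq:u} give
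\[
\prod_{r=1}^{m+1}\big(y_{i_r}\PD_{\zeta_{j_r}}-y_{j_r}\PD_{\zeta_{i_r}}\big)\,u_\ell[H]=0,\qquad0\le\ell\le k.
\]
Suppose that no coordinate of $y$ vanishes. Since $i_r\ne j_r$, each factor is the derivative along a nonzero vector of $\Rb^{n-1}$. By Lemma \ref{lem:homogeneous}(1) with $d=n-1\ge2$, each $u_\ell[H]$ is a polynomial in $\zeta$. Lemma \ref{lem:criterion} shows that $\vf$ is in the range.\qed

\subsection{Proof of Theorem \ref{th:reduced}}
Write $\vf=\Ic^kH$ with $H\in\Hc_m$. By Lemma \ref{lem:lift},
\[
E\vf=I^0\big(\sigma_E(\PD_x,\PD_\xi)H\big).
\]
The symbol is homogeneous of degree $m+1$ in $\eta$, so $E$ annihilates the range. For $\theta\in\Rb^{n-1}$ expand
\[
\sigma_E\big(y,(\theta,0)+\tau y\big)=\sum_{\ell=0}^ka_{E\ell}(y,\theta)\,\tau^\ell.
\]
The polynomial $a_{E\ell}$ is homogeneous of degree $m+1-\ell$ in $\theta$. The Fourier transform of $\sigma_E(\PD_x,\PD_\xi)H$ is $\I^{m+1-k}\sigma_E(y,\PD_\xi)\widehat H$. Hence, by \eqref{eq:chain} and Lemma \ref{lem:division},
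\begin{equation}\label{eq:fibre}
E\vf=0\quad\Longleftrightarrow\quad\sum_{\ell=0}^ka_{E\ell}(y,\PD_\zeta)\,u_\ell[H]=0.
\end{equation}

\textbf{Sufficiency of full rank.} The spanning condition is open in $(y,\eta)$, and it is preserved when a multiple of $y$ is added to $\eta$. So it holds at a point with $y_n\ne0$ and $\eta_n=0$. Hence there are $E_0,\dots,E_k\in\Ec$ for which $\det(a_{E_j\ell})$ is a nonzero polynomial in $(y,\theta)$. For a dense set of $y$ it is a nonzero polynomial in $\theta$. If $\vf$ solves the equations, then for such $y$ we apply Lemma \ref{lem:homogeneous}(2) to \eqref{eq:fibre}, with $\lambda_\ell=m-\ell$ and $\mu=-1$. It follows that $u_0[H],\dots,u_k[H]$ are polynomials in $\zeta$, and $\vf$ is in the range by Lemma \ref{lem:criterion}.

The symbols of the equations \eqref{eq:reduced} are $(y_1\eta_2-y_2\eta_1)^{m+1-k}\eta_1^j\eta_2^{k-j}$. At $y=e_1$, $\eta=e_2$ they produce the polynomials $1,\tau,\dots,\tau^k$. So this family has full rank.

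\textbf{Necessity of full rank.} If $\Ec$ does not have full rank, all minors of size $k+1$ of $(a_{E\ell})$ vanish identically. Linear algebra over the field of rational functions gives polynomials $c_0(y,\theta),\dots,c_k(y,\theta)$, not all zero, such that
\[
\sum_\ell a_{E\ell}\,c_\ell=0\qquad\text{for all }E\in\Ec.
\]
By taking homogeneous parts in $\theta$, we may assume that $c_\ell$ is zero or homogeneous of degree $N+\ell$ in $\theta$, for one integer $N\ge-k$. Choose $\ell_0$ and $y^0$ with $y_n^0\ne0$ and $c_{\ell_0}(y^0,\cdot)\not\equiv0$.

Let $w\not\equiv0$ be smooth on $\Rb^{n-1}\setminus\{0\}$, positively homogeneous of degree $m+N\ge0$, and zero on some nonempty open set. Let $\chi\in C_c^\infty(\{y_n\ne0\})$ satisfy $\chi(y^0)=1$, and let $\kappa\in C_c^\infty(\Rb)$ equal $1$ near $0$. Define $H$ by
\[
\widehat H(y,\xi)=\chi(y)\,\kappa(s/|\zeta|)\sum_{\ell=0}^k\frac{s^\ell}{\ell!}\,c_\ell(y,\PD_\zeta)w(\zeta).
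\]
This expression vanishes near every point with $\zeta=0$ and $\xi\ne0$, so $H\in\Hc_m$. We have $u_\ell[H]=\chi(y)c_\ell(y,\PD_\zeta)w$, so $\Ic^kH$ solves all equations of $\Ec$ by \eqref{eq:fibre}.

Suppose that $\Ic^kH$ is in the range. By Lemma \ref{lem:criterion}, $c_{\ell_0}(y^0,\PD_\zeta)w$ is a polynomial. It vanishes on an open set, so it is zero. Lemma \ref{lem:homogeneous}(2), applied to a $1\times1$ matrix with $\mu=m-\ell_0$, shows that $w$ is a polynomial. This contradicts the choice of $w$.\qed

\subsection{Proof of Theorem \ref{th:optimal}}
\textbf{The order.} Fix a point of $U$. After a rotation it is $((a_0,0),e_n)$ with $a_0\in\Rb^{n-1}$. Parametrize the nearby lines as $t\mapsto(a+tb,t)$ with $a,b\in\Rb^{n-1}$, and put
\[
w_\ell(a,b)=\psi^\ell\big((a,0),(b,1)\big).
\]
By \eqref{eq:psi}, the vectors $(w_\ell)$ and $(\vf^\ell)$ differ by a change of coordinates and a smooth invertible triangular matrix. So the value of $\sum P_\ell\vf^\ell$ at our point equals $\sum Q_\ell(\PD_a,\PD_b)w_\ell(a_0,0)$, with polynomials $Q_\ell(p,q)$ of degree less than $2m+2-k$. We have to show that
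\[
R(t,p,q)=\sum_{\ell=0}^kt^\ell Q_\ell(p,q)
\]
is zero.

Write $x=(x',x_n)$ and $\xi=(\xi',\xi_n)$. Take $p\in\Rb^{n-1}$, $|\gamma|\le m$, $\rho\in C_c^\infty(\Rb)$, and $\chi\in C_c^\infty(\Rb^{n-1})$ equal to $1$ near $a_0$. For the field
\[
f(x,\xi)=\chi(x')e^{\ip{p}{x'}}\rho(x_n)\,(\xi')^\gamma\xi_n^{m-|\gamma|}
\]
we have $w_\ell=b^\gamma\int t^\ell\rho(t)e^{\ip{p}{a+tb}}dt$ near $(a_0,0)$. The hypothesis gives $\int\rho(t)(\PD_q^\gamma R)(t,p,tp)\,dt=0$. Since $\rho$, $p$ and $\gamma$ are arbitrary, every monomial of
\[
S(t,p,q)=R(t,p,q+tp)
\]
has degree at least $m+1$ in $q$. On the other hand, $\PD_t^{k+1}R=0$ means that
\begin{equation}\label{eq:S}
(\PD_t-Y)^{k+1}S=0,\qquad\text{where }Y=\ip{p}{\PD_q}.
\end{equation}

Suppose that $S\ne0$. Both properties pass to the homogeneous parts of $S$ in $(p,q)$. So we may assume that $S$ is homogeneous in $(p,q)$, of some degree $N<2m+2-k$. Let $S_j\ne0$ be its part of lowest degree $j$ in $q$. Then $j\ge m+1$, and the part of degree $j-k-1$ in \eqref{eq:S} gives
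\begin{equation}\label{eq:lowest}
Y^{k+1}S_j=0.
\end{equation}
The operators $\ip{q}{\PD_p}$, $Y$ and $\ip{q}{\PD_q}-\ip{p}{\PD_p}$ define a representation of $\mathfrak{sl}_2$ on the polynomials of degree $N$ in $(p,q)$, in which $Y$ is the lowering operator. For each $t$, the polynomial $S_j(t,\cdot,\cdot)$ has weight $2j-N\ge k+1$. In a finite-dimensional representation of $\mathfrak{sl}_2$, the $r$-th power of the lowering operator is injective on every weight space of weight at least $r$. This contradicts \eqref{eq:lowest}.

\textbf{The number of equations.} We use a standard counting argument for underdetermined systems; compare \cite[Section 2.3.8]{Gr}. Let $P$ be an $r\times(k+1)$ matrix of differential operators with $r\le k$. Work in a coordinate chart contained in $\{\xi_n>0\}$, of dimension $D=2n-2$, where $P$ has order at most $M$. Let $P^t$ be its formal transpose.

We look for a row $T$ of $k+1$ operators of order at most $N$ with $TP^t=0$. The coefficients of $T$ are not differentiated in this product. So at each point we have a homogeneous linear system of $r\binom{N+M+D}{D}$ equations in $(k+1)\binom{N+D}{D}$ unknowns, depending smoothly on the point. For large $N$ there are more unknowns than equations. Near a point where the rank of the system is maximal, there is therefore a smooth solution $T\ne0$.

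Then $PT^t=0$, and we can choose a test function $h$ supported near that point with $\vf=T^th\ne0$. This $\vf$ solves $P\vf=0$ and has compact support in $\{\xi_n>0\}$. It violates \eqref{eq:parity}, so it is not in the range.\qed

\subsection{Proof of Theorem \ref{th:plane}}
For $G\in\Hc_\lambda$ with $\lambda\ge0$, and for $|\xi|=1$, put
\[
M_rG(\xi)=\int_\Rb p^rI^0G(p\nu,\xi)\,dp=\int_{\Rb^2}\ip{x}{\nu}^rG(x,\xi)\,dx.
\]
Call $G$ \emph{admissible} if $M_rG\in\Tc_{\lambda+r}$ for all $r\ge0$. Tensor fields are admissible, by the second expression. If $\vf=\Ic^kH$, then by \eqref{eq:lift} condition \eqref{eq:plane} says that $\PD_\xi^\alpha H$ is admissible for all $|\alpha|=k$.

\textbf{Necessity.} If $H\in\Sc(S^m)$, then every $\PD_\xi^\alpha H$ is a tensor field, so \eqref{eq:plane} holds.

\textbf{Sufficiency.} Write $\vf=\Ic^kH$ with $H\in\Hc_m$. By \eqref{eq:parity}, the function $(-1)^mH(x,-\xi)$ has the same data. After averaging we may assume that $H$ has parity $(-1)^m$ in $\xi$. Euler's identity
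\[
(m-|\alpha|)\,\PD_\xi^\alpha H=\sum_i\xi_i\PD_{\xi_i}\PD_\xi^\alpha H
\]
shows, by downward induction, that $\PD_\xi^\alpha H$ is admissible for all $|\alpha|\le k$.

We prove that for $0\le\ell\le k+1$ one can write
\begin{equation}\label{eq:step}
H=f+\D^\ell G,\qquad f\in\Sc(S^m),\quad G\in\Hc_{m-\ell}.
\end{equation}
This is trivial for $\ell=0$. Assume it for some $\ell\le k$. Since $\widehat H-\widehat f=(\I\ip{y}{\xi})^\ell\widehat G$, the function $G$ has parity $(-1)^{m-\ell}$. For $|\alpha|=\ell$, the Leibniz rule gives
\[
\PD_\xi^\alpha(H-f)=\ell!\,\PD_x^\alpha G+\D G_\alpha
\]
with some $G_\alpha\in\Hc_{m-\ell-1}$. Hence $\PD_x^\alpha G$ is admissible. Integrating by parts, we get
\[
(-1)^\ell\frac{(r+\ell)!}{r!}\,\nu^\alpha M_rG=M_{r+\ell}(\PD_x^\alpha G)\in\Tc_{m+r}.
\]

Write $\xi=(\cos\vartheta,\sin\vartheta)$. The space $\Tc_N$ is spanned by the functions $e^{\I j\vartheta}$ with $|j|\le N$ and $j\equiv N\pmod 2$. Both $e^{\I\ell\vartheta}$ and $e^{-\I\ell\vartheta}$ are linear combinations of the $\nu^\alpha$ with $|\alpha|=\ell$. So $e^{\pm\I\ell\vartheta}M_rG\in\Tc_{m+r}$ for both signs, which forces $M_rG\in\Tc_{m-\ell+r}$.

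Theorem \ref{th:known}(2) now gives $f'\in\Sc(S^{m-\ell})$ with $I^0f'=I^0G$. By Lemma \ref{lem:division}, $G=f'+\D G'$ with $G'\in\Hc_{m-\ell-1}$. This proves \eqref{eq:step} for $\ell+1$. Finally, \eqref{eq:step} with $\ell=k+1$ gives $\vf=\Ic^kf$.\qed

\begin{remark}\mbox{}
\begin{itemize}
\item Let $K$ be compact and convex with nonempty interior. By Theorem \ref{th:support}, $\vf$ is the transform of a smooth field supported in $K$ if and only if it lies in the range and vanishes on all lines missing $K$. So Theorems \ref{th:one}, \ref{th:reduced} and \ref{th:plane} also characterize the range over such fields.

\item For $n=2$ and $k\le m$, no nontrivial linear differential equation holds on the range. Indeed, the derivation of \eqref{eq:lowest} applies to operators of any order. In the plane $Y^{k+1}=p^{k+1}\PD_q^{k+1}$, so \eqref{eq:lowest} is impossible for $j\ge m+1$.

\item Theorem \ref{th:one} is global, and its local analogue is false. Take $n=4$ and $m=k=0$. On $\{\xi_4>0\}$ the function $\psi=(x_1\xi_4-x_4\xi_1)\xi_3\xi_4^{-3}$ has degree $-1$ and is constant along lines. It satisfies $J_{12}\psi=0$, whereas $J_{13}\psi=\xi_4^{-2}$. The proof uses smoothness on all of $\tn$, through Lemma \ref{lem:homogeneous}, and we make no claim for the Sobolev spaces of \cite{KS}.
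\end{itemize}
\end{remark}

\end{document}
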